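\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Generalized compressed algebras from Vandermonde matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\up}[1]{^{\langle #1\rangle}}
\newcommand{\stmt}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\par}

\begin{document}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $A=A_0\oplus\dots\oplus A_e$, with $A_e\neq0$, be a graded artinian quotient of the standard graded ring $R=k[x_1,\dots,x_r]$. Its {\it $h$-vector} lists the dimensions of the spaces $A_i$, and its {\it embedding dimension} is $\dim_kA_1$. Its {\it socle-vector} $s=(s_0,\dots,s_e)$ lists the dimensions of the graded pieces of $\soc(A)=\{f\in A \mid A_1f=0\}$. A vector is {\it admissible for $(r,s)$} when it is the $h$-vector of an algebra with embedding dimension $r$ and socle-vector $s$. The smallest $r$ for which there is such an algebra is written min.emb.dim.$(s)$.

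How large can an admissible vector be? Building on work with Emsalem [EI], Iarrobino [Ia] found the largest one when the socle lies in sufficiently high degrees, and called the algebras attaining it {\it compressed}. Fr\"oberg and Laksov [FL] proved their existence by another method. For level socle-vectors there is a short direct proof by Boij and Laksov ([BL], 3.4; see also [KSV], Thm.~4.1).

Zanello [Za1] allowed an arbitrary $s$, and called an algebra {\it generalized compressed} when its $h$-vector is the largest admissible one. He gave an upper bound $H$ for the admissible vectors (Theorem A), and proved that it is attained in three cases (Theorem B). He also showed that some hypothesis is needed: $H$ may fail to be admissible, and a largest admissible vector need not exist [Za2].

The proof of Theorem B in [Za1] is the only one we know. One part of it invokes the existence of compressed algebras. The other part invokes two theorems of Iarrobino on sums of powers of generic linear forms ([Ia], Prop.~4.7 and Thm.~4.8\,B). There, each generator of the inverse system receives its own set of linear forms, and the sizes of these sets are adjusted one by one until the required number of derivatives appears.

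\medskip
The purpose of this note is to prove Theorem B, in full, from the Vandermonde determinant. We build the generators of high degree from the {\it same} $n$ linear forms, and let them differ only in their coefficients:
$$F=\sum_{j=0}^{n-1}q^jL_j^d,\qquad L_j=p_1^jy_1+\dots+p_r^jy_r .$$
Here $p_1,\dots,p_r$ are fixed primes, and $q$ is a new prime for each generator. Up to a scalar, differentiating $F$ by $y_l$ lowers $d$ by one and replaces $q$ by $qp_l$. So the coefficients of all the derivatives of all the generators, in a given degree, form a single Vandermonde matrix. The only parameter is $n$, and it is given by a formula. One explicit construction then covers the three cases of Theorem B, with no genericity argument. The existence of compressed algebras comes out as a corollary. Apart from the definitions of Inverse Systems, the only result we quote is Macaulay's growth theorem, which is needed just for the upper bound.

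Several ingredients are borrowed. The use of powers of linear forms in this problem is due to Iarrobino, and the device of adding single powers to create socle in low degrees is in [Za1]. Placing an inverse system inside the span of the powers of fixed linear forms amounts to taking a quotient of the coordinate ring of a set of points, a familiar source of Gorenstein and level algebras ([Bo], [IK], [GHMS], Section 5.2). The points $(p_1^j,\dots,p_r^j)$ come from the work of Grigoriev and Karpinski [GK] and of Ben-Or and Tiwari [BT] on sparse polynomials. Theorems A and B are Zanello's, and so is the argument for Theorem A, which we repeat for completeness. Our contribution is the construction in Theorem 3.1.

\section{Definitions and preliminary results}

As in [Za1], throughout we have $r>1$, $e>1$, and $s=(s_0,\dots,s_e)$ with $s_0=0$ and $s_e>0$.

\stmt{Definition-Remark 2.1.} For $0\le i\le e$, put
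$$N(i)=\dim_kR_i=\binom{r-1+i}{i},\qquad u_i=\sum_{d=i}^es_dN(d-i).$$
In [Za1] these numbers are written $N(r,i)$ and $N(r,i)-r_i$. Since $N$ is increasing, we have $u_0\ge N(e)>1$, $u_1\ge N(e-1)\ge r$, and
\begin{equation}\label{u}
u_{i+1}\le u_i-s_i\qquad(0\le i<e).
\end{equation}

\stmt{Definition-Remark 2.2} (Inverse Systems; see [IK]). Let $R$ act on $S=k[y_1,\dots,y_r]$ by $x_l\circ F=\partial F/\partial y_l$. The pairings $R_i\times S_i\to k$ are perfect. Taking orthogonals in each degree therefore matches the graded artinian quotients $A=R/I$ with the finite-dimensional graded submodules $M$ of $S$. A form $g\in R_i$ satisfies $R_1g\subseteq I_{i+1}$ exactly when it is orthogonal to $R_1\circ M_{i+1}$. Hence
\begin{equation}\label{dual}
\dim A_i=\dim M_i,\qquad \dim\soc(A)_i=\dim M_i-\dim(R_1\circ M_{i+1}).
\end{equation}

\stmt{Definition-Remark 2.3.} Given $m,i\ge1$, there is a unique way to write $m=\binom{m_i}{i}+\dots+\binom{m_j}{j}$ with $m_i>\dots>m_j\ge j\ge1$. Set
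$$m\up{i}=\binom{m_i+1}{i+1}+\dots+\binom{m_j+1}{j+1},\qquad 0\up{i}=0 .$$
We need the following standard properties (see [BH], Section 4.2). The function $m\mapsto m\up{i}$ is strictly increasing, so $m\up{i}\ge m$. Also, $N(i)\up{i}=N(i+1)$, and $m\up{i}=m$ for $m\le i$.

\stmt{Theorem 2.4} (Macaulay). Every standard graded $k$-algebra $B$ satisfies $\dim B_{i+1}\le(\dim B_i)\up{i}$ for all $i\ge1$.

\pf See [BH], Thm.~4.2.10.\eop

\bigskip
Fix distinct primes $p_1,\dots,p_r$, and write $p^\beta=p_1^{\beta_1}\cdots p_r^{\beta_r}$. For integers $i,j,n\ge0$ and non-zero $\theta\in k$, define
$$L_j=p_1^jy_1+\dots+p_r^jy_r,\qquad U_i(n)=\langle L_0^i,\dots,L_{n-1}^i\rangle\subseteq S_i,$$
$$G_i(\theta)=\sum_{j=0}^{n-1}\theta^j\,\frac{L_j^i}{i!}.$$
We omit $n$ from the last symbol, because only one value of $n$ will be used there.

\stmt{Lemma 2.5.}
\begin{itemize}
\item[$a)$] $R_1\circ U_{i+1}(n)=U_i(n)$, and $x^\beta\circ G_d(\theta)=G_{d-|\beta|}(\theta p^\beta)$ for $|\beta|\le d$.
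\item[$b)$] $\dim U_i(n)=\min\{n,N(i)\}$.
\item[$c)$] Let $\theta_1,\dots,\theta_m$ be distinct. The forms $G_i(\theta_1),\dots,G_i(\theta_m)$ span $U_i(n)$ if $m\ge n$, and they are linearly independent if $m\le n\le N(i)$.
\end{itemize}

\pf Part $a)$ follows from $x_l\circ L_j^{i+1}/(i+1)!=p_l^j\,L_j^i/i!$.

For distinct $\theta_1,\dots,\theta_m$, the $m\times n$ Vandermonde matrix $(\theta_a^j)$, $0\le j<n$, has rank $\min\{m,n\}$. Now
$$\frac{L_j^i}{i!}=\sum_{|\alpha|=i}(p^\alpha)^j\,\frac{y^\alpha}{\alpha!},$$
and the $N(i)$ numbers $p^\alpha$ are distinct. This gives $b)$.

The matrix $(\theta_a^j)$ itself expresses the forms $G_i(\theta_a)$ in terms of the forms $L_j^i/i!$. The latter span $U_i(n)$, and by $b)$ they are independent when $n\le N(i)$. This gives $c)$.\eop

\section{The main results}

We start with the upper bound.

\stmt{Theorem A} (Zanello). Let $r\ge$ min.emb.dim.$(s)$. Define $H=(h_0,\dots,h_e)$ by $h_0=1$, $h_1=r$ and
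$$h_{i+1}=\min\{(h_i-s_i)\up{i},\ u_{i+1}\}\qquad(1\le i<e).$$
Then $\dim A_i\le h_i$ for all $i$ and for every graded artinian quotient $A$ of $R$ with socle-vector $s$. In particular, $H$ bounds all the vectors admissible for $(r,s)$.

\pf The assumption on $r$ says that such an $A$ exists. Put $a_i=\dim A_i$, so that $a_0=1$ and $a_1\le r$. By (\ref{dual}), the inverse system of $A$ has $s_d$ minimal generators in each degree $d$, and so $a_i\le u_i$ for all $i$.

Suppose that $a_i\le h_i$, where $1\le i<e$. Then $h_i-s_i\ge a_i-s_i\ge0$, so $h_{i+1}$ is defined. Theorem 2.4, applied to the quotient of $A$ by the ideal $\soc(A)_i$, gives $a_{i+1}\le(a_i-s_i)\up{i}\le(h_i-s_i)\up{i}$. Thus $a_{i+1}\le h_{i+1}$.\eop

\bigskip
Next comes the construction. It concerns any vector of a certain shape, and uses nothing about Macaulay's bound.

\stmt{Theorem 3.1.} Let $(h_0=1,h_1=r,h_2,\dots,h_e)$ be any vector of integers with $0\le h_i\le N(i)$. Suppose that, for some $t$ with $0\le t<e$, we have $h_t\le u_t$, $h_i=u_i$ for $i>t$, and
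\begin{equation}\label{key}
\min\{h_{i+1},N(i)\}\le h_i-s_i\quad\text{for $i\le t$, with equality for $i<t$.}
\end{equation}
Then this vector is admissible for $(r,s)$.

\pf Put
$$n=\max\{h_{t+1},\ h_t-s_t\}.$$
The hypotheses and (\ref{u}) give
\begin{equation}\label{n}
u_{t+1}\le n\le N(t+1),\qquad n\le u_t-s_t,\qquad\min\{n,N(t)\}=h_t-s_t.
\end{equation}
Let $d_1,\dots,d_\tau$ be a list in which each degree $d>t$ occurs $s_d$ times. Choose distinct primes $q_1,\dots,q_\tau$, different from $p_1,\dots,p_r$. By Lemma 2.5\,$a)$, the derivatives of degree $i$ of the forms $G_{d_1}(q_1),\dots,G_{d_\tau}(q_\tau)$ are
\begin{equation}\label{der}
G_i(q_ap^\beta),\qquad 1\le a\le\tau,\quad|\beta|=d_a-i.
\end{equation}
The numbers $q_ap^\beta$ are pairwise distinct, by unique factorization. Define
$$M_i=\begin{cases}\text{the span of the forms (\ref{der})}&\text{if }i>t,\\ U_i(h_i)&\text{if }i\le t.\end{cases}$$
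Then $M_i=0$ for $i>e$. We check, for $0\le i\le e$, that $\dim M_i=h_i$ and that $R_1\circ M_{i+1}$ is a subspace of $M_i$ of dimension $h_i-s_i$. This shows that $\bigoplus M_i$ is a submodule of $S$, and then (\ref{dual}) proves the theorem.

Let $i>t$. There are $u_i=h_i$ forms in (\ref{der}), and $u_i\le n\le N(i)$ by (\ref{u}) and (\ref{n}). So they are a basis of $M_i$, by Lemma 2.5\,$c)$. The space $R_1\circ M_{i+1}$ is spanned by those with $\beta\ne0$, that is, by all but $s_i$ of them.

Let $i\le t$. Then $\dim M_i=h_i$, by Lemma 2.5\,$b)$. For $i=t$ there are $u_t-s_t\ge n$ forms in (\ref{der}), so Lemma 2.5\,$c)$ gives $R_1\circ M_{t+1}=U_t(n)$. For $i<t$, Lemma 2.5\,$a)$ gives $R_1\circ M_{i+1}=U_i(h_{i+1})$. By Lemma 2.5\,$b)$, together with (\ref{n}) and (\ref{key}), the dimension is $h_i-s_i$ in both cases. Finally, $R_1\circ M_{i+1}$ and $M_i$ both belong to the chain $U_i(0)\subseteq U_i(1)\subseteq\cdots$. Comparing dimensions, the first is contained in the second.\eop

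\stmt{Corollary 3.2} (Iarrobino, Fr\"oberg-Laksov). Suppose that $s_e\le N(e)$, and let $b$ be the least index with $u_b\le N(b)$. If $s_i=0$ for $i<b$, then the vector with entries $h_i=\min\{N(i),u_i\}$ is admissible for $(r,s)$.

\pf Take $t=b-1$. Then $h_i=u_i$ for $i>t$, and $h_i-s_i=h_i=N(i)$ for $i\le t$. So Theorem 3.1 applies.\eop

\stmt{Definition-Remark 3.3.} From now on $r\ge$ min.emb.dim.$(s)$, and $H=(h_0,\dots,h_e)$ is the vector of Theorem A. Let $c$ be the largest index with $h_c=N(c)$, and let $t$ be the largest index with $h_t<u_t$. They exist because $h_1=N(1)$ and $h_0<u_0$, and they are the integers $c$ and $t$ of [Za1], Definition-Remark 3.8. Two facts, both present in [Za1], can be read off the recursion.
\begin{itemize}
\item[$a)$] {\it We have $h_i\le N(i)$ for all $i$. If $i<c$, then $h_i=N(i)$ and $s_i=0$.}

Indeed, for $i\ge1$, the inequality $h_i\le N(i)$ gives $h_{i+1}\le(h_i-s_i)\up{i}\le N(i)\up{i}=N(i+1)$. Equality throughout forces $h_i-s_i=N(i)$.

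\item[$b)$] {\it We have $t<e$, $h_i<u_i$ for $i\le t$, and $h_i=u_i$ for $i>t$.}

Indeed, $h_i\le u_i$ for all $i$, and Theorem A gives $h_e\ge s_e=u_e$. If $h_i=u_i$ with $1\le i<e$, then $(h_i-s_i)\up{i}\ge u_i-s_i\ge u_{i+1}$ by (\ref{u}), so $h_{i+1}=u_{i+1}$.
\end{itemize}

We can now deduce the main theorem of [Za1].

\stmt{Theorem B} (Zanello). Let $r\ge$ min.emb.dim.$(s)$. The vector $H$ of Theorem A is admissible for $(r,s)$ under any one of the following conditions:
\begin{itemize}
\item[$i)$] $c=t+1$;
\item[$ii)$] $c=t$ and $s_c\le\max\{N(c)-h_{c+1},0\}$;
\item[$iii)$] $c\le t-1$ and $s_c\ge N(c)-c$.
\end{itemize}

\pf By Definition-Remark 3.3, the only hypothesis of Theorem 3.1 left to check is (\ref{key}). For $i<c$, both sides of (\ref{key}) equal $N(i)$. This settles case $i)$.

In case $ii)$ there remains the index $i=c=t$. Since $h_c=N(c)$, the inequality (\ref{key}) for this index is the assumption on $s_c$.

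In case $iii)$ we have $h_c-s_c\le c$. Whenever $c\le i\le t$ and $h_i-s_i\le c$, we have $(h_i-s_i)\up{i}=h_i-s_i$, and therefore
$$h_{i+1}=\min\{h_i-s_i,\ u_{i+1}\}\le c.$$
By induction, this formula holds for all $c\le i\le t$. Hence $h_{i+1}\le h_i-s_i\le N(i)$ in this range. If $i<t$, then $h_{i+1}<u_{i+1}$, so $h_{i+1}=h_i-s_i$. This is (\ref{key}).\eop

\stmt{Example 3.4.} Let $r=4$ and $s=(0,0,0,0,s_4,3,0,1)$ with $4\le s_4\le22$, as in [Za1], Example 3.5. Then $H=(1,4,10,20,35,13,4,1)$, $c=t=4$ and $n=35-s_4$. Take $(p_1,\dots,p_4)=(2,3,5,7)$. For every one of these values of $s_4$, the bound $H$ is attained by the inverse system generated by
$$G_7(11),\quad G_5(13),\quad G_5(17),\quad G_5(19),\quad L_n^4,\ \dots,\ L_{34}^4.$$

\stmt{Example 3.5.} Let $r=3$ and $s=(0,0,0,7,0,1,0,0,1)$, as in [Za1], Example 3.11. Then $H=(1,3,6,10,3,3,2,2,1)$, $c=3$, $t=7$ and $n=2$. With $(p_1,p_2,p_3)=(2,3,5)$, the construction gives the generators
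$$L_0^8+7L_1^8,\qquad L_2^5,\qquad L_3^3,\ \dots,\ L_9^3.$$

\stmt{Remark 3.6.} The same proof gives Theorem B over any field with more than $(s_1+\dots+s_e)(e+1)^r$ elements, whatever its characteristic. Replace $S$ by the divided power algebra, differentiation by contraction, and $L_j^i/i!$ by $\sum_{|\alpha|=i}(p^\alpha)^jy^{[\alpha]}$. The primes served only to make the products $q_ap^\beta$, for $|\beta|\le e$, non-zero and distinct. Such a field contains an element $z\ne0$ of multiplicative order at least $\tau(e+1)^r$, and one may take $p_l=z^{(e+1)^{l-1}}$ and $q_a=z^{(a-1)(e+1)^r}$.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.7cm}\setlength{\labelwidth}{1.5cm}\setlength{\itemsep}{1pt}}
\item[{[BH]}] W. Bruns and J. Herzog: {\it Cohen-Macaulay Rings}, revised edition, Cambridge Univ. Press, 1998.
\item[{[BL]}] M. Boij and D. Laksov: {\it Nonunimodality of graded Gorenstein Artin algebras}, Proc. Amer. Math. Soc., 120, 1083--1092, 1994.
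\item[{[Bo]}] M. Boij: {\it Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc., 31, 11--16, 1999.
\item[{[BT]}] M. Ben-Or and P. Tiwari: {\it A deterministic algorithm for sparse multivariate polynomial interpolation}, Proc. 20th ACM Symposium on Theory of Computing, 301--309, 1988.
\item[{[EI]}] J. Emsalem and A. Iarrobino: {\it Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math., 36, 145--188, 1978.
\item[{[FL]}] R. Fr\"oberg and D. Laksov: {\it Compressed algebras}, in: Complete Intersections (Acireale, 1983), Lecture Notes in Math., 1092, 121--151, Springer, 1984.
\item[{[GHMS]}] A.V. Geramita, T. Harima, J.C. Migliore and Y.S. Shin: {\it The Hilbert function of a level algebra}, Mem. Amer. Math. Soc., 186, no.~872, 2007.
\item[{[GK]}] D. Grigoriev and M. Karpinski: {\it The matching problem for bipartite graphs with polynomially bounded permanents is in NC}, Proc. 28th IEEE Symposium on Foundations of Computer Science, 166--172, 1987.
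\item[{[Ia]}] A. Iarrobino: {\it Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc., 285, 337--378, 1984.
\item[{[IK]}] A. Iarrobino and V. Kanev: {\it Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math., 1721, Springer, 1999.
\item[{[KSV]}] A.R. Kustin, L.M. \c{S}ega and A. Vraciu: {\it Poincar\'e series of compressed local Artinian rings with odd top socle degree}, J. Algebra, 505, 2018; arXiv:1607.05594.
\item[{[Za1]}] F. Zanello: {\it Extending the idea of compressed algebra to arbitrary socle-vectors}, J. Algebra, 270, 181--198, 2003; arXiv:math/0411562.
\item[{[Za2]}] F. Zanello: {\it Extending the idea of compressed algebra to arbitrary socle-vectors, II: cases of non-existence}, J. Algebra, 275, 730--748, 2004; arXiv:math/0411563.
\end{list}

\end{document}
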